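\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
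\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\newcommand{\case}[2]{\par\medskip\noindent\emph{Case #1. #2}\ }

\begin{document}

\title[Monodromy representations need not have $\Q$-forms]
{Monodromy representations in characteristic~$p$ need not have
$\Q$-forms, but their doubles do}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime~$p$, we construct an abelian variety over a global field
of characteristic~$p$ whose connected $\ell$-adic monodromy groups, acting
on the Tate modules, are not the localizations of any one representation
of a $\Q$-group. This disproves an expectation of C.~Y.~Hui, who had found
such a form for pure, absolutely irreducible compatible systems. We also
prove that the sum of two copies of any semisimple compatible system does
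have a form, and we determine when a single copy has a form that respects
the Frobenius classes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth, connected variety over a finite field of
characteristic~$p$, and $\lambda$ runs through the finite places of a
number field~$E$ that do not divide~$p$. A compatible system of semisimple
representations $V_\lambda$ of $\pi_1(X)$ determines connected reductive
groups $G_\lambda \subset \GL(V_\lambda)$, the identity components of the
Zariski closures of the images. We say that the system has an
\emph{$E$-form} if there is an $E$-group~$G$, with a representation~$V$
over~$E$, such that
$$(G,V) \otimes_E E_\lambda \cong (G_\lambda, V_\lambda)
 \quad \text{for every $\lambda$.}$$
For the Tate modules of an abelian variety over a number field, such a
form is predicted by the Mumford--Tate conjecture. In characteristic~$p$
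there is no rational homology to play the role of~$V$. Nevertheless, work
of C.~Chin \cite{Chin} (see \cite{DAddezio} for $\dim X>1$) yields the
following:

\begin{rem}
Every pure compatible system acquires a form after $E$ is replaced by a
finite extension.
\end{rem}

C.~Y.~Hui \cite[Thm.~1.1]{Hui} showed that no extension is needed if the
system is pure and $G_\lambda$ is absolutely irreducible on~$V_\lambda$.
For all pure systems, he found a common $E$-form of the abstract
groups~$G_\lambda$, and he expected that the representations would have a
common $E$-form as well (see the footnote that precedes his theorem). We
show that they need not, even for abelian varieties.

\begin{thm}[see \ref{Bad}]
For every prime~$p$, there is an abelian variety over a global field of
characteristic~$p$ whose system of Tate modules has no $\Q$-form.
\end{thm}

The failure is never worse than a factor of two, whether or not the system
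is pure.

\begin{thm}[see \ref{Double}]
For every compatible system $\{V_\lambda\}$, the system
$\{V_\lambda \oplus V_\lambda\}$ has an $E$-form. If $E$ is totally
imaginary, then $\{V_\lambda\}$ itself has an $E$-form.
\end{thm}

Both theorems come from the argument of R.~Pink and G.~Prasad that is
presented by D.~Witte in \cite[\S4]{Witte}. There, a $\Q$-group is made
quasi-split at all primes but one. This splits the endomorphism algebras
of its representations at those primes, and the reciprocity law of the
Brauer group controls the two places that remain. Here the group is
prescribed at every $\ell \neq p$, and the places that remain are $p$
and~$\infty$. We make the group quasi-split at~$p$, and let the real
place, where every obstruction has order at most~$2$, absorb the rest
(see \S\ref{GoodSect}). In the counterexample, reciprocity first forces an
abelian variety to split in half, and then shows that neither $p$
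nor~$\infty$ can absorb the resulting obstruction (see \S\ref{BadSect}).

The obstruction is computed in general in \S\ref{WhichSect}. It vanishes
for every abelian variety that has no geometric factor of Albert type~I
(see \ref{AbVar}). Our example is a product. We do not know whether a
geometrically simple example exists; its endomorphism algebra would have
to be a totally real field other than~$\Q$. The example says nothing about
the analogous question over number fields \cite[Q3(ii)]{HuiYu}.

\begin{rem}[Sources]
The cohomological version of the Pink--Prasad argument is due to Prasad
and A.~Rapinchuk \cite{PrasadRapinchuk} and to Morris \cite{Morris}. Hui
also used local-global principles, and his theorem is an input to
Lem.~\ref{Places}. Lemma~\ref{Datum} follows Chin \cite{Chin} and
V.~Drinfeld \cite{Drinfeld18}. The characteristic-zero families in
\S\ref{BadSect} are of the kinds introduced by D.~Mumford \cite{Mumford}
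and by G.~Shimura (see \cite[\S2.3]{Deligne79}). Their splitting
modulo~$p$ is related to J.-P.~Serre's example of a supersingular elliptic
curve, and to the description of Goren--Oort strata by Y.~Tian and
L.~Xiao \cite{TianXiao}.
\end{rem}

\section{Precise statements}

\begin{defn}
A \emph{compatible system} consists of continuous, semisimple
representations $\rho_\lambda \colon \pi_1(X) \to \GL(V_\lambda)$ on
finite-dimensional $E_\lambda$-vector spaces, such that, for each closed
point~$x$, the characteristic polynomial of $\rho_\lambda(\Frob_x)$ lies
in $E[T]$ and is independent of~$\lambda$.
\end{defn}

The $\Q_\ell$-spaces $\bigoplus_{\lambda \mid \ell} V_\lambda$ then make
up a compatible system over~$\Q$. By a theorem of Serre (see
\cite[Prop.~6.14]{LarsenPink}), all of its Zariski closures become
connected on a single finite \'etale cover of~$X$. We always pass to such
a cover. This does not change $G_\lambda$, and it makes the image
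of~$\rho_\lambda$ a Zariski dense subgroup of~$G_\lambda$.

\begin{defn}
An \emph{$E$-form of the groups} is a connected, reductive $E$-group~$G$,
with isomorphisms $\varphi_\lambda \colon G_\lambda \to G_{E_\lambda}$.
\begin{itemize}
\item It is \emph{compatible} if
$f\bigl(\varphi_\lambda \rho_\lambda(\Frob_x)\bigr)$ lies in~$E$ and is
independent of~$\lambda$, for every closed point~$x$ and every
conjugation-invariant function $f \in E[G]$.
\item It is an \emph{$E$-form of the system} if $G$ has a
representation~$V$ over~$E$ such that $V \otimes_E E_\lambda \cong
V_\lambda$, via~$\varphi_\lambda$, for every~$\lambda$.
\end{itemize}
\end{defn}

\begin{prop}[see \S\ref{GoodSect}] \label{QuasiSplit}
The groups $G_\lambda$ of any compatible system have a compatible $E$-form
that is quasi-split at every place above~$p$.
\end{prop}

\begin{cor}[see \S\ref{GoodSect}] \label{Double}
Let $\{V_\lambda\}$ be a compatible system.
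\begin{enumerate}
\item The system $\{V_\lambda \oplus V_\lambda\}$ has a compatible
$E$-form.
\item If $E$ has no real place, then $\{V_\lambda\}$ has a compatible
$E$-form.
\end{enumerate}
\end{cor}

The next result shows that the doubling cannot be omitted. It applies
equally to the dual system $\{H^1(A_{\bar k},\Q_\ell)\}$.

\begin{thm}[see \S\ref{BadSect}] \label{Bad}
For every prime~$p$, there is a $28$-dimensional abelian variety~$A$ over
a global field~$k$ of characteristic~$p$, such that
\begin{enumerate}
\item $A$ has good reduction everywhere,
\item the Zariski closure of the Galois image in $\GL(V_\ell A)$ is
connected, for every $\ell \neq p$, and
\item the system $\{V_\ell A\}_{\ell \neq p}$ has no $\Q$-form, compatible
or not.
\end{enumerate}
\end{thm}

A necessary and sufficient condition for the existence of a compatible
form is given in Thm.~\ref{Criterion}.

\section{Preliminaries}

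\begin{notation} \label{TitsNot}
Let $k$ be a field of characteristic zero, with absolute Galois
group~$\Gamma_k$, and let $\Psi$ be a based root datum with a continuous
action of~$\Gamma_k$.
\begin{itemize}
\item A \emph{$\Psi$-group} is a connected, reductive $k$-group whose
based root datum, with the $*$-action, has been identified with~$\Psi$.
The $\Psi$-groups are classified by $H^1(k,G^*_\ad)$, where $G^*$ is the
quasi-split one.
\item $Z$ is the center of the simply connected cover of $G^*_\ad$.
\item $\Lambda$ is the character group of~$Z$, that is, the weight lattice
of the root system modulo the root lattice. A weight $\mu$ of~$\Psi$ has a
class $[\mu] \in \Lambda$.
\item $M(\mu)$ is the irreducible representation over~$\bar k$ with
highest weight~$\mu$.
\item For a $\Psi$-group~$G$, let $z_G \in H^2(k,Z)$ be the coboundary of
its class, and define
$$\beta_G \colon \Lambda^{\Gamma_k} \to \Br(k)
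 \quad\text{by}\quad \beta_G(a) = a_*(z_G).$$
\item If $k$ is a local field, then
$t_G = \inv \circ \beta_G \colon \Lambda^{\Gamma_k} \to \Q/\Z$.
\end{itemize}
\end{notation}

The homomorphism $\beta_G$ depends only on the adjoint group, and it
vanishes if $G$ is quasi-split. If $k'/k$ is finite and
$a \in \Lambda^{\Gamma_{k'}}$, the projection formula gives
\begin{equation} \label{Projection}
\cores_{k'/k} \beta_{G_{k'}}(a)
 = \beta_G \Bigl( \sum_{\gamma \in \Gamma_k/\Gamma_{k'}} \gamma a \Bigr).
\end{equation}

\begin{prop}[{Tits \cite[Thms.~3.3 and 7.2, \S4.2, Lem.~7.4]{Tits}}]
\label{Tits}
Suppose
\begin{itemize}
\item $G$ is a $\Psi$-group,
\item $M = \bigoplus_{\mu \in I} M(\mu)^{m_\mu}$, where $I$ and the
multiplicities $m_\mu>0$ are $\Gamma_k$-invariant, and
\item $k_\mu$ is the fixed field of the stabilizer of~$\mu$.
\end{itemize}
Then $M$ has a $k$-form if and only if the index of
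$\beta_{G_{k_\mu}}([\mu])$ divides $m_\mu$, for every $\mu \in I$.
\end{prop}

\begin{cor} \label{Descent}
In this situation, let $\Lambda_k(M)$ be the subgroup of
$\Lambda^{\Gamma_k}$ generated by the sums $\sum_{\mu \in O} m_\mu [\mu]$,
where $O$ runs through the $\Gamma_k$-orbits in~$I$.
\begin{enumerate}
\item \label{Descent-local}
If $k$ is local, then $M$ has a $k$-form if and only if $t_G$ vanishes on
$\Lambda_k(M)$.
\item \label{Descent-global}
If $k$ is a number field, then $M$ has a $k$-form if and only if it has a
form over every completion of~$k$.
\end{enumerate}
\end{cor}

\begin{proof}
Over local fields and number fields, the index of a Brauer class is its
order. Corestriction preserves local invariants, so \eqref{Projection}
gives~(\ref{Descent-local}). For~(\ref{Descent-global}), apply the
Albert--Brauer--Hasse--Noether theorem to $m_\mu
\beta_{G_{k_\mu}}([\mu])$.
\end{proof}

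Now let $E \subset \Qbar$ be our number field, and let
$\Gamma = \Gal(\Qbar/E)$. For each place~$v$, fix an $E$-embedding
$\iota_v \colon \Qbar \to \overline{E}_v$, with decomposition
group~$\Gamma_v$. If $v$ is real, write $\Gamma_v = \{1,c_v\}$. The
following well-known fact is the form of the reciprocity law that we need.

\begin{prop} \label{Prescribe}
Let $\Gamma$ act on~$\Psi$. For each place~$v$ that is not complex, let
$t_v \colon \Lambda^{\Gamma_v} \to \Q/\Z$ be a homomorphism. Assume that
almost all $t_v$ are zero, and that $t_v$ kills $(1+c_v)\Lambda$ if $v$ is
real.
\begin{enumerate}
\item \label{Prescribe-exist}
There is a $\Psi$-group~$G$ over~$E$ with $t_{G_{E_v}} = t_v$ for all~$v$
if and only if $\sum_v t_v$ vanishes on $\Lambda^\Gamma$.
\item \label{Prescribe-unique}
If $v$ is finite, then a $\Psi$-group $G$ over $E_v$ is determined, up to
isomorphism, by~$t_G$.
\end{enumerate}
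\end{prop}

\begin{proof}
Local duality identifies $H^2(E_v,Z)$ with the dual of
$\Lambda^{\Gamma_v}$ if $v$ is finite, and with the dual of
$\Lambda^{\Gamma_v}/(1+c_v)\Lambda$ if $v$ is real. The Poitou--Tate
sequence
$$H^2(E,Z) \to \bigoplus\nolimits_v H^2(E_v,Z) \to
 \Hom(\Lambda^\Gamma, \Q/\Z)$$
is exact \cite[I.2.3, I.2.13, I.4.10]{Milne}. Finally, the coboundary map
$H^1(k,G^*_\ad) \to H^2(k,Z)$ is surjective if $k$ is a number field, and
bijective if $k$ is a nonarchimedean local field
\cite[Thm.~6.20 and its corollary]{PlatonovRapinchuk}.
\end{proof}

We also rely on three theorems of arithmetic geometry.

\begin{thm}[Lafforgue, Deligne, Drinfeld
\cite{Lafforgue,Deligne12,Drinfeld12}] \label{Companion}
Let $\ell,\ell' \neq p$, and embed $\Qbar$ in $\Qbar_\ell$ and
in~$\Qbar_{\ell'}$. Let $M$ be a semisimple $\Qbar_\ell$-representation of
$\pi_1(X)$.
\begin{enumerate}
\item \label{Companion-exist}
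If all Frobenius eigenvalues on~$M$ are algebraic, and are units at the
finite places not above~$p$, then some semisimple
$\Qbar_{\ell'}$-representation has the same Frobenius eigenvalues.
\item \label{Companion-pure}
If $M$ is irreducible, with trivial determinant, then its Frobenius
eigenvalues are algebraic numbers, all of whose complex absolute values
are~$1$.
\end{enumerate}
\end{thm}

\begin{thm}[{Zarhin, Mori; see \cite[XII.2.5]{MoretBailly}, \cite{Zarhin}}]
\label{Zarhin}
If $A$ is an abelian variety over a finitely generated field~$k$ of
characteristic~$p$, and $\ell \neq p$, then $V_\ell A$ is semisimple, and
$\End^0(A) \otimes \Q_\ell = \End_{\Gamma_k}(V_\ell A)$, where
$\End^0(A) = \End_k(A) \otimes \Q$.
\end{thm}

\begin{thm}[{\cite[Thm.~2.3.8]{Kisin}, \cite{KimMadapusi},
\cite[Cor.~4.1.7]{Madapusi}}] \label{Model}
Suppose
\begin{itemize}
\item $\bG$ is the group of a Shimura datum of Hodge type, with symplectic
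representation~$U$,
\item $\bG_\ad$ is anisotropic over~$\Q$, and
\item the level $\mathcal{K}_p \mathcal{K}^p$ is hyperspecial at~$p$, with
$\mathcal{K}^p$ sufficiently small.
\end{itemize}
Then the Shimura variety has a smooth, projective model at each place
above~$p$ of the reflex field. The abelian scheme defined by~$U$ extends,
up to isogeny, to this model. For $\ell \neq p$, its rational Tate module
is the local system associated with $U \otimes \Q_\ell$ and a pro-\'etale
$\mathcal{K}^p$-torsor on the model.
\end{thm}

\section{A form that is quasi-split above $p$} \label{GoodSect}

Fix a compatible system, and write $|X|$ for the set of closed points.

\begin{lem} \label{Datum}
There is a based root datum~$\Psi$, with a continuous action of~$\Gamma$,
and a function $r_\mu \colon |X| \to \Qbar$ for each dominant
weight~$\mu$, such that
\begin{enumerate}
\item $r_{\gamma\mu} = \gamma \circ r_\mu$ for all $\gamma \in \Gamma$,
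and
\item each $G_\lambda$ is a $\Psi$-group over~$E_\lambda$, in such a way
that the trace of $\Frob_x$ on $M(\mu)$ is
$\iota_\lambda\bigl(r_\mu(x)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every representation $M$ of $G_\lambda$ over $\overline{E}_\lambda$ is a
summand of a direct sum $N_\lambda$ of tensor products of $V_\lambda$ and
its dual; say $N_\lambda \otimes \overline{E}_\lambda = M \oplus M'$. The
Frobenius eigenvalues on $N_\lambda$ are algebraic, and compatibility
makes them units away from~$p$. For any $E$-embedding
$\iota \colon \Qbar \to \overline{E}_\lambda$, let $R_\iota$ be the set of
all functions
$$x \mapsto \iota^{-1} \tr(\Frob_x \mid M).$$
By Chebotarev's theorem and Zariski density, $R_\iota$ is isomorphic to
the semiring of isomorphism classes of representations of~$G_\lambda$
over~$\overline{E}_\lambda$.

Let $\iota' \colon \Qbar \to \overline{E}_{\lambda'}$ be another
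$E$-embedding. Theorem~\ref{Companion}(\ref{Companion-exist}) provides
companions of $M$ and~$M'$ over $\overline{E}_{\lambda'}$. Their direct
sum has the same Frobenius traces as $N_{\lambda'}$, so it is isomorphic
to $N_{\lambda'} \otimes \overline{E}_{\lambda'}$. Hence the companion
of~$M$ is a representation of~$G_{\lambda'}$. Thus $R = R_\iota$ is
independent of $\lambda$ and~$\iota$. Taking $\iota' = \iota\gamma^{-1}$,
we see that $R$ is $\Gamma$-invariant.

An isomorphism between the representation semirings of two connected,
reductive groups comes from a unique isomorphism of their based root data
\cite[Thm.~1.2]{KLV}. So $R$ determines~$\Psi$, its irreducible elements
are the functions~$r_\mu$, and $\Gamma$ acts on~$\Psi$. Each $r_\mu$ has a
closed stabilizer, and it has a finite orbit because it is a summand of a
$\Gamma$-fixed element. Therefore the action is continuous. Since
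$\rho_\lambda(\Frob_x)$ is an $E_\lambda$-point of~$G_\lambda$,
conjugating a representation by an element of $\Gamma_\lambda$ conjugates
its Frobenius traces. So $\Gamma_\lambda$ acts on~$\Psi$ by the $*$-action
of~$G_\lambda$.
\end{proof}

\begin{notation}
Let $t_\lambda = t_{G_\lambda}$. Write the $E$-valued function
$x \mapsto \tr \rho_\lambda(\Frob_x)$ as $\sum_{\mu \in I} m_\mu r_\mu$,
with $m_\mu>0$, and let
$$\overline{V} = \bigoplus_{\mu \in I} M(\mu)^{m_\mu}.$$
This is a representation over~$\Qbar$ of any $\Psi$-group. Its isomorphism
class is $\Gamma$-invariant, and $V_\lambda$ is an $E_\lambda$-form of it
for the group~$G_\lambda$.
\end{notation}

\begin{lem} \label{Places}
We have:
\begin{enumerate}
\item \label{Places-real}
if $v$ is real, then $c_v$ acts on $\Lambda$ by $-1$; and
\item \label{Places-finite}
$t_\lambda = 0$ for almost all~$\lambda$.
\end{enumerate}
\end{lem}

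\begin{proof}
(\ref{Places-real}) Let $\mu$ be a dominant weight in the root lattice.
Then $M(\mu)$ factors through the adjoint group, so it has trivial
determinant. By Thm.~\ref{Companion}(\ref{Companion-pure}),
$c_v \circ r_\mu$ is the trace function of the dual of $M(\mu)$. Thus
$c_v\mu = -w_0\mu$, where $w_0$ is the longest element of the Weyl group.
These weights $\mu$ span the root lattice over~$\Q$, and the Weyl group
acts trivially on~$\Lambda$.

(\ref{Places-finite}) The Lie algebra of $(G_\lambda)_\ad$, and each of
its exterior powers, defines a $\Gamma$-fixed element of~$R$ that is
independent of~$\lambda$. So these Lie algebras make up a compatible
system, and it is pure of weight~$0$, as we just saw. Hui's theorem
\cite[Thm.~1.1(i)]{Hui} says that the connected monodromy groups of a pure
system are the localizations of one reductive $E$-group. Such a group is
quasi-split at almost all places.
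\end{proof}

We may therefore define
\begin{equation} \label{sDefn}
s = \sum\nolimits_\lambda t_\lambda \colon \Lambda^\Gamma \to \Q/\Z.
\end{equation}

\begin{lem} \label{Forms}
The compatible $E$-forms of the groups are the $\Psi$-groups $G$ over~$E$
with $t_{G_{E_\lambda}} = t_\lambda$ for all~$\lambda$. Such a group is an
$E$-form of the system if and only if $\overline{V}$ has an $E$-form.
\end{lem}

\begin{proof}
Given such a $\Psi$-group,
Prop.~\ref{Prescribe}(\ref{Prescribe-unique}) provides isomorphisms
$\varphi_\lambda$ that induce the identity on~$\Psi$. The characters
$\chi_\mu$ of the $M(\mu)$ are a basis of the invariant functions on
$G_{\Qbar}$, and $\gamma\chi_\mu = \chi_{\gamma\mu}$. If
$f = \sum b_\mu\chi_\mu$ is defined over~$E$, then $\sum b_\mu r_\mu(x)$
is fixed by~$\Gamma$, and it is the value of~$f$ at
$\varphi_\lambda\rho_\lambda(\Frob_x)$ for every~$\lambda$. So $G$ is
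compatible.

Conversely, if $G$ is compatible, then evaluation of characters at the
Frobenius classes is a $\Gamma$-equivariant isomorphism from the
representation semiring of $G_{\Qbar}$ onto~$R$. This makes $G$ a
$\Psi$-group, and each $\varphi_\lambda$ an isomorphism of $\Psi$-groups.

The last assertion holds because two representations over $E_\lambda$ that
become isomorphic over $\overline{E}_\lambda$ are already isomorphic.
\end{proof}

\begin{proof}[\bf Proof of Prop.~\ref{QuasiSplit}]
\ \case{1}{Assume $E = \Q$.}
Let $t_p = 0$, and let $t_\infty$ be any extension of $-s$ from
$\Lambda^\Gamma$ to $\Lambda^{\Gamma_\infty}$. By
Lem.~\ref{Places}(\ref{Places-real}), we have $(1+c_\infty)\Lambda = 0$,
so Prop.~\ref{Prescribe} applies. It gives a $\Psi$-group with invariants
$t_\ell$, $t_p$, and~$t_\infty$. This group is quasi-split at~$p$ by
Prop.~\ref{Prescribe}(\ref{Prescribe-unique}), and it is a compatible form
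by Lem.~\ref{Forms}.

\case{2}{The general case.}
Let $\bG_\ell$ be the monodromy group of the $\Q_\ell$-space
$\bigoplus_{\lambda\mid\ell} V_\lambda$. By Case~1, these groups have a
compatible $\Q$-form $\bG$ that is quasi-split at~$p$. For
$\lambda \mid \ell$, the space $V_\lambda$ is a representation of
$\bG_\ell \otimes E_\lambda$, and the image of this representation
is~$G_\lambda$.

By Lem.~\ref{Datum}, applied over~$\Q$, the function
$x \mapsto \tr\rho_\lambda(\Frob_x)$ is the trace function of a
representation $M$ of $\bG_{\Qbar}$. Comparing traces, we see that $M$
becomes isomorphic to $V_\lambda$ over $\overline{E}_\lambda$, for
every~$\lambda$. Since the function takes values in~$E$, the isomorphism
class of~$M$ is fixed by $\Gal(\Qbar/E)$. Hence the kernel $N$ of~$M$ is
defined over~$E$, and $G = \bG_E/N$ is an $E$-form of the
groups~$G_\lambda$. It is quasi-split above~$p$. It is compatible because
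an invariant function on~$G$ pulls back to an $E$-linear combination of
invariant functions on~$\bG$.
\end{proof}

\begin{proof}[\bf Proof of Cor.~\ref{Double}]
Let $G$ be as in Prop.~\ref{QuasiSplit}. Then $\overline{V}$ has a form
over each $E_\lambda$, namely $V_\lambda$. It has a form at each place
above~$p$, because $G$ is quasi-split there. At a real place, the
invariant $t_{G_{E_v}}$ has order at most~$2$, so
$\overline{V} \oplus \overline{V}$ has a form by
Cor.~\ref{Descent}(\ref{Descent-local}). Now apply
Cor.~\ref{Descent}(\ref{Descent-global}) and Lem.~\ref{Forms}.
\end{proof}

\section{Construction of a bad abelian variety} \label{BadSect}

We reduce a product of three families modulo~$p$, and then discard half of
one factor. Only the results of \S3 are used.

\begin{notation} \label{Fields}
Using weak approximation and the classification of quaternion algebras,
choose the following.
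\begin{itemize}
\item $F$ is a real quadratic field, and $L$ is a totally real quadratic
extension of~$F$, such that $p$ is inert in~$L$. Let $\fp$ be the place
of~$L$ above~$p$, and let $\sigma$ generate $\Gal(L/F)$.
\item The real places of~$L$ are numbered $1,2,3,4$, so that $\sigma$
interchanges $1$ with~$2$, and $3$ with~$4$.
\item $\fl \neq \fp$ is a finite place of~$L$ that is fixed by~$\sigma$.
\item $B$ is the quaternion algebra over~$L$ that is ramified exactly at
$\fl,2,3,4$.
\item $B'$ is the quaternion algebra over~$L$ that is ramified exactly at
$1,2$.
\item $K$ is a totally imaginary quadratic extension of~$L$ in which $\fp$
splits and $\fl$ is inert. We embed $K$ in~$B$.
\item $K'$ is a totally imaginary quadratic extension of~$L$ in which
$\fp$ is inert. We embed $K'$ in~$B'$.
\end{itemize}
\end{notation}

The conjugate algebra $B^\sigma$ is ramified exactly at $\fl,1,3,4$.
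Adding local invariants gives
$$B \otimes_L B^\sigma \otimes_L B' \cong \Mat_8(L).$$

\begin{notation}
Let $H = \Res_{L/\Q}\bigl(\SL_1(B) \times \SL_1(B')\bigr)$. An element
$(b,b')$ of~$H$ acts
\begin{itemize}
\item on $U_0 = B$, by left multiplication by~$b$,
\item on $U_1 = L^8$, by $b \otimes b^\sigma \otimes b'$, and
\item on $U_2 = B'$, by left multiplication by~$b'$.
\end{itemize}
Let $U = U_0 \oplus U_1 \oplus U_2$, a $\Q$-vector space of dimension
$16+32+16$. Let $T$ and~$T'$ be the $\Q$-tori of elements of $K$ and~$K'$
that have norm~$1$ over~$L$. They act by right multiplication on $U_0$
and~$U_2$, respectively, and trivially on the other summands. Let
$\bG \subset \GL(U)$ be the image of $\Gm \times H \times T \times T'$,
where $\Gm$ acts by scalars. Its derived group is~$H$.
\end{notation}

Over an algebraically closed field, $H$ is a product of eight copies of
$\SL_2$. Let $W_j$ and $W'_j$ $(1 \le j \le 4)$ be their standard
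representations. As $H$-modules, $U_0$, $U_1$, and $U_2$ become
\begin{equation} \label{Decomp}
\bigoplus_j W_j^{\oplus 2}, \qquad
\bigoplus_j W_j \otimes W_{\sigma j} \otimes W'_j, \qquad
\bigoplus_j (W'_j)^{\oplus 2}.
\end{equation}

\begin{lem} \label{Family}
There are abelian varieties $A_0,A_1,A_2$, with good reduction everywhere,
over a global field~$k$ of characteristic~$p$, with
$K \subset \End^0(A_0)$ and $K' \subset \End^0(A_2)$, such that, for every
$\ell \neq p$:
\begin{enumerate}
\item $V_\ell A_m$ is identified with $U_m \otimes \Q_\ell$, compatibly
with the right actions of $K$ and~$K'$; and
\item the Zariski closure $G_\ell$ of the Galois image in
$\GL(U \otimes \Q_\ell)$ is connected, and
$H_{\Q_\ell} \subset G_\ell \subset \bG_{\Q_\ell}$.
\end{enumerate}
\end{lem}

\begin{proof}
\ \step{1}{$\bG$ belongs to a Shimura datum of Hodge type.}
Choose a square root of $-1$ in each of the eight real algebras
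$$B_1,\ B'_3,\ B'_4, \qquad K_2,\ K_3,\ K_4, \qquad K'_1,\ K'_2,$$
where subscripts denote completions. The first three are isomorphic to
$\Mat_2(\R)$, and the others to~$\C$. Each chosen root~$J$ has norm~$1$,
and gives a circle $\{e^{\theta J}\}$ in $(H \times T \times T')(\R)$.
Define $h \colon \C^\times \to \bG(\R)$ by
$h(re^{i\theta}) = r \prod_J e^{\theta J}$.

On each of the twelve spaces $U_m \otimes_{L,j} \R$, exactly one of the
circles acts nontrivially (for $m=1$, see \eqref{Decomp}). So $h$ defines
a complex structure on $U \otimes \R$. The tori $T(\R)$ and $T'(\R)$ are
compact, as are the other five factors of $H(\R)$. Therefore conjugation
by $h(i)$ is a Cartan involution of the image $\bG^1$ of
$H \times T \times T'$. It follows that $U \otimes \R$ has a
$\bG^1$-invariant polarization. Polarizations form an open subset of the
space of $\bG^1$-invariant alternating forms, and this space is defined
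over~$\Q$, so there is a rational one
(cf.\ \cite[1.1.18 and 2.3.2]{Deligne79}). Since $h$ is nontrivial on both
$\Q$-simple factors of $\bG_\ad$, we have a Shimura datum of Hodge type.
Its dimension is~$3$.

\step{2}{Reduction modulo~$p$.}
The algebras $B$ and~$B'$ split at~$\fp$, and the fields $L$, $K$, $K'$
are unramified at~$p$. So $\bG(\Q_p)$ has a hyperspecial subgroup. Also,
$\bG_\ad$ is anisotropic, since $B$ and~$B'$ are division algebras. Thus
Thm.~\ref{Model} applies. We obtain a smooth, projective scheme
$\mathcal{S}$ over the integers of a $p$-adic field, whose generic fiber
is a geometrically connected component of the Shimura variety. It carries
an abelian scheme whose monodromy lies in $\bG(\Q_\ell)$.

The algebra $K \times L \times K'$ acts on~$U$ and commutes with~$\bG$.
After the $p$-adic field is enlarged, it therefore acts, up to isogeny, on
the abelian scheme over the generic fiber. This action extends over the
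normal scheme $\mathcal{S}$ \cite[I.2.7]{FaltingsChai}. Its three
primitive idempotents cut out three isogeny factors.

The complex monodromy group contains an arithmetic subgroup of~$H$.
Neither $\Q$-simple factor of~$H$ is compact, so this subgroup is Zariski
dense in~$H$, by the Borel density theorem. Because $\mathcal{S}$ is
smooth and proper, its special fiber~$Y$ is geometrically connected, and
the specialization map of geometric fundamental groups is surjective
\cite[Exp.~X]{SGA1}. Hence the Zariski closure of the monodromy of~$Y$
contains~$H_{\Q_\ell}$.

\step{3}{Passing to a curve.}
After a finite extension of the constant field, the Bertini and Lefschetz
theorems give a smooth, projective curve $C \subset Y$ such that
$\pi_1(C) \to \pi_1(Y)$ is onto. Replace $C$ by a finite \'etale cover on
which all the Zariski closures are connected, and let $k$ be its function
field.
\end{proof}

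\begin{lem} \label{Quaternion}
Let $(A_m,Q)$ be either $(A_0,B)$ or $(A_2,B')$, and let
$D = \End^0(A_m)$. Then $\dim_\Q D \le 16$. If equality holds, then $D$ is
a quaternion algebra over~$L$ that
\begin{enumerate}
\item has the same invariant as~$Q$ at every finite place other
than~$\fp$, and
\item splits at every real place.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ell \neq p$, the algebra $D \otimes \Q_\ell$ commutes with~$H$, so
it is contained in the algebra $Q^{\mathrm{op}} \otimes \Q_\ell$ of right
multiplications. If $\dim_\Q D = 16$, then these two
$L \otimes \Q_\ell$-algebras are equal. This shows that $D$ is a
quaternion algebra over~$L$, and proves~(1).

Choose a polarization of~$A_m$. Its Weil pairing is alternating, and is
$H$-invariant because $H$ has no nontrivial characters. Write
$V_\ell A_m \otimes \Qbar_\ell = \bigoplus_j W_j \otimes N_j$ (with $W'_j$
in place of~$W_j$ if $m=2$). The $W_j$ are symplectic and pairwise
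nonisomorphic. So this sum is orthogonal, and the pairing induces a
\emph{symmetric} form on each plane~$N_j$. Hence the Rosati involution
of~$D$ is $L$-linear and of orthogonal type. It is also positive. The only
positive involution of Hamilton's quaternions is the standard one, which
is of symplectic type. This proves~(2).
\end{proof}

Both parts of the next proposition use the fact that $L$ has only one
place above~$p$, so that reciprocity determines the one unknown invariant
of~$D$.

\begin{prop} \label{Endos}
We have $\End^0(A_0) = K$ and $\End^0(A_2) \cong \Mat_2(L)$.
\end{prop}

\begin{proof}
The algebra $D = \End^0(A_0)$ contains~$K$, so its dimension is $8$
or~$16$. Suppose it is~$16$. By Lem.~\ref{Quaternion}, $D$ is ramified
at~$\fl$, and at no other place except perhaps~$\fp$. By reciprocity, it
is ramified at~$\fp$. This is impossible, because $D$ contains the
quadratic extension~$K$, in which $\fp$ splits. Thus $D = K$.

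Now consider~$A_2$. For a closed point $x$ of~$C$, let $d_x$ be the
determinant of $\Frob_x$ on $V_\ell A_2$, as a module over
$K' \otimes \Q_\ell$. Then $d_x$ lies in~$K'$ and is independent
of~$\ell$. (Indeed, for $e \in K'$ and $n\geq 1$, the $\Q_\ell$-trace of
$e \Frob_x^n$ is the trace of an element of $\End^0$ of the fiber at~$x$,
so it is rational and independent of~$\ell$. These numbers determine the
traces of the $\Frob_x^n$ over $K' \otimes \Q_\ell$.) Hence $d_x$ is a
unit away from~$p$. The CM field $K'$ has only one place above~$p$, so
$d_x/\overline{d_x}$ has absolute value~$1$ at every place of~$K'$. It is
therefore one of the finitely many roots of unity in~$K'$.

The image in~$\bG$ of $(z,y,t,t') \in \Gm \times H \times T \times T'$ has
$K'$-determinant $z^2 t'^2$ on~$U_2$. So $\det/\overline{\det}$ is the
homomorphism $\bG \to T'$ given by $t'^4$. It takes finitely many values
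on the Frobenius elements, which are dense in the connected
group~$G_\ell$. Hence $G_\ell$ lies in the identity component of its
kernel, which is the image of $\Gm \times H \times T$. This group commutes
with right multiplication by~$B'$ on~$U_2$. By Thm.~\ref{Zarhin},
$\End^0(A_2)$ has dimension~$16$. By Lem.~\ref{Quaternion}, it splits at
every place other than~$\fp$, so reciprocity shows that it is split.
\end{proof}

It follows that $A_2$ is isogenous to $A_3 \times A_3$, for an abelian
fourfold~$A_3$ over~$k$. We let
$$A = A_0 \times A_1 \times A_3, \qquad \dim A = 8+16+4 = 28.$$
It has good reduction everywhere, and its monodromy group is~$G_\ell$.

By \eqref{Decomp}, Thm.~\ref{Zarhin}, and Prop.~\ref{Endos}, the
$G_\ell$-module $V_\ell A \otimes \Qbar_\ell$ is the sum of $16$ pairwise
nonisomorphic irreducibles. They are:
\begin{enumerate}
\item[(0)] the eight eigenspaces of~$K$ in the Tate module of~$A_0$, two
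of which restrict to $W_j$ on~$H$, for each~$j$;
\item[(1)] the four eigenspaces
$W_j \otimes W_{\sigma j} \otimes W'_j$ of~$L$ in the Tate module
of~$A_1$; and
\item[(2)] the four eigenspaces $W'_j$ of~$L$ in the Tate module of~$A_3$.
\end{enumerate}

\begin{proof}[\bf Proof of Thm.~\ref{Bad}]
Suppose $(G,V)$ is a $\Q$-form of the system $\{V_\ell A\}$. We will find
a class in $\Br(\Q)$ whose local invariants do not add up to~$0$. Since
the isomorphisms at different primes are not assumed to be related, we
first recover the Galois action.

\step{1}{The Galois action on the constituents of~$V$.}
Let $I$ be the set of $16$ constituents of $V \otimes \Qbar$, identified
with their highest weights. The derived group of $G_{\Qbar}$ is
$(\SL_2)^8$, and each $2$-dimensional constituent is acted on nontrivially
by exactly one of its simple factors. Let $\mathcal{N}$ be the set of
those simple factors that act on two different $2$-dimensional
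constituents, let $I_0$ be the set of constituents that occur in this way,
and let $\pi \colon I_0 \to \mathcal{N}$ be the resulting two-to-one map.
Let $I_1$ be the set of $8$-dimensional constituents, and let $I_2$ be the
rest of~$I$.

These definitions are intrinsic. So $\Gamma = \Gal(\Qbar/\Q)$ preserves
each set, and $\pi$ is equivariant. Moreover, every isomorphism with
$(G_\ell,V_\ell A)$ carries $I_0$, $I_1$, $I_2$ to the three families
listed above, and carries $\mathcal{N}$ to the set of factors that come
from~$B$. Hence, for every $\ell \neq p$, there are isomorphisms of
$\Gamma_\ell$-sets
$$I_0 \cong \Hom(K,\Qbar), \qquad
 I_1 \cong I_2 \cong \mathcal{N} \cong \Hom(L,\Qbar).$$
By Chebotarev's theorem, the corresponding permutation characters
of~$\Gamma$ are equal. So the two sides have the same kernel, and every
element of~$\Gamma$ has the same cycle type on both. From
Notation~\ref{Fields}, we conclude:
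\begin{itemize}
\item complex conjugation fixes every element of $I_1 \cup I_2$; and
\item $\Gamma_p$ acts through a Frobenius element, which has two
$4$-cycles on~$I_0$ and one $4$-cycle on~$\mathcal{N}$.
\end{itemize}

The group $\Lambda$ is an $\mathbb{F}_2$-vector space, with a basis
indexed by the eight simple factors. Let $a \in \Lambda^\Gamma$ be the sum
of the basis vectors indexed by~$\mathcal{N}$, and let
$\beta = \beta_G(a) \in \Br(\Q)$.

\step{2}{We have $\sum_{\ell \neq p} \inv_\ell \beta = 1/2$.}
An isomorphism $G_{\Q_\ell} \cong G_\ell$ carries $a$ to the class
$\sum_j [W_j]$ for~$H$. The Tits algebra of the standard representation of
$\SL_1(B)$ is~$B$, so \eqref{Projection} shows that $\beta_H$ sends this
class to $\cores_{L/\Q}[B]$. Thus
$\inv_\ell \beta = \sum_{w \mid \ell} \inv_w B$. The only finite place at
which $B$ is ramified is~$\fl$.

\step{3}{We have $\inv_\infty \beta = 0$.}
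Each $\mu \in I_1 \cup I_2$ is fixed by complex conjugation, and has
multiplicity one in the real representation $V \otimes \R$. By
Cor.~\ref{Descent}(\ref{Descent-local}), $t_{G_\R}([\mu]) = 0$. Now $a$ is
a sum of four such classes: in the labelling given by any one isomorphism
with $(G_\ell, V_\ell A)$,
$$a = [W_1 \otimes W_2 \otimes W'_1] + [W'_1]
 + [W_3 \otimes W_4 \otimes W'_3] + [W'_3].$$

\step{4}{We have $\inv_p \beta = 0$.}
Let $O$ be a $\Gamma_p$-orbit in~$I_0$. By Step~1, $\pi$ maps $O$
bijectively onto~$\mathcal{N}$. So $a = \sum_{\mu \in O} [\mu]$. Since
$V \otimes \Q_p$ is a representation over~$\Q_p$, with all multiplicities
equal to one, Cor.~\ref{Descent}(\ref{Descent-local}) shows that
$t_{G_{\Q_p}}(a) = 0$.

\medskip
Steps 2, 3, and~4 contradict the reciprocity law.
\end{proof}

\section{Which systems have an $E$-form?} \label{WhichSect}

We return to an arbitrary compatible system, with the notation
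of~\S\ref{GoodSect}.

\begin{notation}
Let $S$ be the set of places of~$E$ that are real or lie above~$p$. For
any place~$v$, let $\Lambda_v = \Lambda_{E_v}(\overline{V})$, as in
Cor.~\ref{Descent}, and put
$$\Lambda_0 = \Lambda^\Gamma \cap \bigcap_{v \in S} \Lambda_v.$$
\end{notation}

\begin{thm} \label{Criterion}
The system has a compatible $E$-form if and only if the homomorphism $s$
of~\eqref{sDefn} vanishes on~$\Lambda_0$.
\end{thm}

\begin{proof}
Combine Lem.~\ref{Forms} with Cor.~\ref{Descent}, Prop.~\ref{Prescribe},
and Lem.~\ref{Places}. They show that a compatible form exists if and only
if there are homomorphisms $t_v \colon \Lambda^{\Gamma_v} \to \Q/\Z$, for
$v \in S$, such that
$$t_v(\Lambda_v) = 0 \text{ for each $v$,} \qquad \text{and} \qquad
 \sum_{v \in S} t_v = -s \text{ on $\Lambda^\Gamma$.}$$
Because $\Q/\Z$ is divisible, the restrictions to $\Lambda^\Gamma$ of the
homomorphisms that kill $\Lambda_v$ are exactly the homomorphisms that
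kill $\Lambda^\Gamma \cap \Lambda_v$. In the dual of a finite abelian
group, a sum of annihilators is the annihilator of the intersection.
\end{proof}

Part~(\ref{Cases-orbit}) of the following consequence contains the
absolutely irreducible case that was treated by Hui.

\begin{cor} \label{Cases}
The system has a compatible $E$-form if either
\begin{enumerate}
\item \label{Cases-even}
there is a real place~$v$ such that $m_\mu$ is even for every $\mu \in I$
that is fixed by~$c_v$, or
\item \label{Cases-orbit}
there is some $v \in S$ such that $\Gamma_v$ and~$\Gamma$ have the same
orbits on~$I$.
\end{enumerate}
\end{cor}

\begin{proof}
(\ref{Cases-even}) By Lem.~\ref{Places}(\ref{Places-real}), we have
$[\mu] + [c_v\mu] = 0$ for all~$\mu$. In particular, $2[\mu] = 0$ if $\mu$
is fixed. So $\Lambda_v = 0$.

(\ref{Cases-orbit}) A $\Gamma$-orbit is a union of
$\Gamma_\lambda$-orbits, so $\Lambda_v \subset \Lambda_\lambda$ for
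every~$\lambda$. Each $t_\lambda$ kills $\Lambda_\lambda$, because
$V_\lambda$ is an $E_\lambda$-form of~$\overline{V}$. Hence $s$ kills
$\Lambda_0$.
\end{proof}

\begin{cor} \label{AbVar}
Let $A$ be an abelian variety over a finitely generated field~$k$ of
characteristic~$p$. Assume that no simple factor of
$\End^0(A_{\bar k})$ is a matrix algebra of odd degree over a totally real
field. Then $\{V_\ell A\}_{\ell \neq p}$ has a compatible $\Q$-form.
\end{cor}

\begin{proof}
Enlarge $k$ so that all endomorphisms are defined, and spread $A$ out over
a smooth variety~$X$. By Thm.~\ref{Zarhin}, the Tate modules make up a
compatible system, and the elements of~$I$ correspond to the primitive
central idempotents of $\End^0(A) \otimes \Qbar_\ell$.

Let $c$ be complex conjugation. By the Riemann hypothesis for abelian
varieties, $M(c\mu) \cong M(\mu)^\vee(1)$ for $\mu \in I$. So, if
$c\mu = \mu$, the Weil pairing of a polarization is nondegenerate on the
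$\mu$-isotypic component. Then the Rosati involution fixes the
corresponding idempotent. On a CM center, the Rosati involution is complex
conjugation, which fixes no primitive idempotent. Thus our idempotent
belongs to a simple factor with totally real center~$L_0$. By Albert's
classification, this factor is $\Mat_r(L_0)$ or $\Mat_r(D)$, with $D$ a
quaternion algebra over~$L_0$. Accordingly, $m_\mu$ is $r$ or~$2r$. It is
even in both cases, so Cor.~\ref{Cases}(\ref{Cases-even}) applies.
\end{proof}

\end{document}
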